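\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc,osf]{mathpazo}
\usepackage{hyperref}
\calclayout

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title[Joint moments from M\"obius covariance]{Joint moments for the circular
$\beta$-ensemble from M\"obius covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joint moments of the characteristic polynomial of a random unitary matrix and its
derivative were introduced by Hughes as a model for moments of the Riemann zeta
function. For the circular $\beta$-ensemble, Forrester expressed their scaled limit
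as a series in Jack polynomials, valid for all $\beta>0$, all non-negative integers
$s$, and all complex $h$ for which the moments exist. We give a short proof of this
theorem. Rotation invariance reduces the moment to a Taylor coefficient, a M\"obius
change of variables makes the logarithmic derivative linear, and orthogonality of
the Jack polynomials then gives the answer. All $\beta>0$ are treated at once, and
neither a Selberg-type integral nor Carlson's theorem is required. The limiting
trace distribution of the Cauchy $\beta$-ensemble follows from the same calculation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The joint moments and their large $N$ limit}
Following the proposal of Keating and Snaith \cite{KS00} that characteristic
polynomials of random unitary matrices model the Riemann zeta function, Hughes
\cite{Hu01} studied the joint moments of such a polynomial and its derivative.
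To define them, let
\[
V(\theta)=\prod_{l=1}^N 2\sin\frac{\theta_l-\theta}{2}
\]
be the real form of the characteristic polynomial with zeros
$e^{\ii\theta_1},\dots,e^{\ii\theta_N}$. Write $\langle\,\cdot\,\rangle$ for the
average in the circular $\beta$-ensemble, whose probability density function (PDF)
on $[0,2\pi)^N$ is proportional to
$\prod_{k<l}|e^{\ii\theta_k}-e^{\ii\theta_l}|^\beta$. The joint moments are
\begin{equation}\label{F}
\mathcal F_{N,\beta}(s,h)=\big\langle\,|V(0)|^{2s-2h}\,|V'(0)|^{2h}\big\rangle .
\end{equation}
Haar distributed unitary matrices correspond to $\beta=2$. In that case the scaled
limit was studied by Dehaye \cite{De08} for integer $h$, by Winn \cite{Wi12} for
half integer $h$, and in \cite{AKW22,ABGS21} for continuous $h$. Our subject is
the evaluation for general $\beta$ due to Forrester \cite[Theorem 1.1]{Fo22}.

Its statement needs some notation. We identify a partition $\kappa$ with its
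diagram, and number rows $i$ and columns $j$ \emph{from zero}. The number of boxes
is $|\kappa|$. The arm length $\mathsf a$ and leg length $\mathsf l$ of a box count
the boxes to its right and below it. With $(u)_k=u(u+1)\cdots(u+k-1)$, the
generalised Pochhammer symbol is
\begin{equation}\label{poch}
[u]_\kappa^{(\alpha)}=\prod_{(i,j)\in\kappa}\Big(u+j-\frac i\alpha\Big).
\end{equation}
The Jack polynomial $C_\kappa^{(\alpha)}$ in $n$ variables is normalised by its
value at $(1)^n=(1,\dots,1)$,
\begin{equation}\label{eval}
C_\kappa^{(\alpha)}((1)^n)=\alpha^{|\kappa|}\,|\kappa|!\prod_{(i,j)\in\kappa}
\frac{n-i+\alpha j}{(\alpha\mathsf a+\mathsf l+\alpha)(\alpha\mathsf a+\mathsf l+1)} .
\end{equation}
Sums over $\kappa$ run over the partitions with at most $s$ parts, including the
empty one.

\begin{theorem}[Forrester]\label{T1}
Let $\beta>0$, let $s$ be a non-negative integer, and suppose that
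\begin{equation}\label{strip}
-1/2<\RE h<s+1/2 .
\end{equation}
Then
\begin{multline}\label{main}
\lim_{N\to\infty}\frac{\mathcal F_{N,\beta}(s,h)}{N^{2s^2/\beta+2h}}
=\frac1{2^{2h}}\prod_{j=1}^s\frac{\Gamma(2j/\beta)}{\Gamma(2(s+j)/\beta)}\\
\times\frac1{\cos\pi h}\sum_\kappa
\frac{(-2h)_{|\kappa|}}{|\kappa|!\,[4s/\beta]_\kappa^{(\beta/2)}}
\Big(\frac4\beta\Big)^{|\kappa|}C_\kappa^{(\beta/2)}((1)^s).
\end{multline}
\end{theorem}

\begin{remark}
1.~The zeros of $\cos\pi h$ in the strip \eqref{strip} are removable singularities
of the RHS, which at these points stands for its limiting value. The proof covers
these points, and shows that the convergence is locally uniform in the strip.\\
2.~Assiotis, Gunes and Soor \cite{AGS22} proved convergence for real $s>0$ and
$0\le h<s+1/2$ by a probabilistic method. Their explicit formula for the limit
takes \eqref{main} as an input, so it does not give a second proof. We know of no
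earlier proof of Theorem \ref{T1} for general $\beta$ other than that of \cite{Fo22}.
\end{remark}

\subsection{The associated trace distribution}
Multiply the circular $\beta$-ensemble PDF by $|V(0)|^{2s}$ and put
$x_l=\cot(\theta_l/2)$. After normalisation one obtains the Cauchy
$\beta$-ensemble, with PDF proportional to
\begin{equation}\label{Cy}
\prod_{l=1}^N(1+x_l^2)^{-\beta(N-1)/2-1-s}\prod_{k<l}|x_k-x_l|^\beta .
\end{equation}
The ratio $-2V'(0)/V(0)$ becomes the trace $\sum_l x_l$. In \cite{Fo22} the moments
are obtained by way of the distribution of this trace, whose limit is given by the
following result \cite[Theorem 1.2]{Fo22}. Here it will be a by-product.

\begin{theorem}[Forrester]\label{T2}
Let $\beta>0$ and let $s$ be a non-negative integer. As $N\to\infty$, the PDF of
$N^{-1}\sum_l x_l$ in the ensemble \eqref{Cy} converges, uniformly in its argument
$T\in\mathbb R$, to
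\[
\frac1\pi\RE\int_0^\infty e^{-t(1+\ii T)}\sum_\kappa
\frac{(4t/\beta)^{|\kappa|}\,C_\kappa^{(\beta/2)}((1)^s)}
{|\kappa|!\,[4s/\beta]_\kappa^{(\beta/2)}}\,dt .
\]
\end{theorem}

\subsection{The strategy of Forrester, and the present simplification}
The proof in \cite{Fo22} extends the method of Winn \cite{Wi12}. It deforms
\eqref{Cy} by a second parameter and, for even $\beta$, shows by residues that the
characteristic function of the trace is an exponential times a polynomial. The
polynomial is identified using an analytic continuation from the Jacobi ensemble
\cite{FR21} and the Macdonald--Kadell--Kaneko integral. The deformation is removed
by another continuation, and the restriction on $\beta$ by Carlson's theorem.
Fourier inversion then gives the PDF of the trace, a further integration gives its
moments, and the normalisation is taken from the Morris integral.

We replace all of these steps by a calculation on the unit circle. It rests on the
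fact that $V'(0)/V(0)$, regarded as a function of the eigenvalues, extends
holomorphically to the polydisc with values in a half plane. Rotation invariance
therefore reduces the moment to a single homogeneous term of a Taylor series
(\S\ref{S21}). The substitution $z\mapsto z/(1-z)$ turns the logarithmic derivative
into a linear function (\S\ref{S22}), after which orthogonality evaluates the
average together with its normalisation (\S\ref{S23}). The series in \eqref{main}
is thus explained as the binomial expansion of a $2h$-th power. The only results
quoted are the textbook properties of Jack polynomials listed in \S\ref{S23}.

Three ideas are retained from \cite{Wi12,Fo22}: expanding powers of the trace in
Jack polynomials, transposing the partitions, and taking the limit by dominated
convergence. Other antecedents are noted in Remark \ref{credit}.

\section{Evaluating the average for finite $N$}

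\subsection{Reduction to a Taylor coefficient}\label{S21}
Put
\[
\tau=\beta/2,\qquad c=1+\tau(N-1),\qquad z_l=-e^{\ii\theta_l},
\]
so that $\langle\,\cdot\,\rangle$ is the average over the torus $|z_l|=1$ with
weight $\prod_{k<l}|z_k-z_l|^\beta$. Define
\[
e_N=\prod_{l=1}^N z_l,\qquad D=\prod_{l=1}^N(1+z_l),\qquad
W=\frac1N\sum_{l=1}^N\frac{1-z_l}{1+z_l}.
\]
On the torus $|D|=|V(0)|$ and
$W=(\ii/N)\sum_l\cot(\theta_l/2)=-(2\ii/N)V'(0)/V(0)$. Hence
\begin{equation}\label{FW}
\mathcal F_{N,\beta}(s,h)=(N/2)^{2h}\big\langle|D|^{2s}|W|^{2h}\big\rangle .
\end{equation}

For a power series $G$ in $z=(z_1,\dots,z_N)$, let $G_k$ be its homogeneous part of
degree $k$, and set
\[
\mathcal L[G]=\langle e_N^{-s}\,G_{sN}\rangle .
\]
The weight is unchanged by a common rotation of the $z_l$, so a homogeneous Laurent
polynomial of nonzero degree has average zero. If $G$ is holomorphic in the open
unit polydisc, averaging term by term therefore gives
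\begin{equation}\label{rot}
\langle e_N^{-s}\,G(rz)\rangle=r^{sN}\mathcal L[G],\qquad 0<r<1 .
\end{equation}
One may take $r=1$ if $G$ is holomorphic in a larger polydisc.

Call a function $f$ \emph{admissible} if it is bounded and continuous on
$\{\RE w\ge0\}\setminus\{0\}$ and holomorphic for $\RE w>0$.

\begin{proposition}\label{P1}
For admissible $f$ we have
$\langle|D|^{2s}f(W)\rangle=\mathcal L[D^{2s}f(W)]$.
\end{proposition}

\begin{proof}
In the open polydisc $\RE W>0$, so $G=D^{2s}f(W)$ is holomorphic and bounded there.
At almost every point of the torus $W$ is finite and nonzero, and so
$G(rz)\to G(z)$ as $r\to1$. By bounded convergence, \eqref{rot} gives
$\langle e_N^{-s}G\rangle=\mathcal L[G]$. Finally $\overline D=D/e_N$ on the torus,
whence $e_N^{-s}D^{2s}=|D|^{2s}$.
\end{proof}

\subsection{A M\"obius change of variables}\label{S22}
In what follows, a M\"obius map applied to $z$ acts on each coordinate, and powers
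take their principal values.

\begin{proposition}\label{P2}
For every Laurent polynomial $F$ and all $|a|,|b|<1$,
\begin{equation}\label{mob}
\langle F\rangle=\Big\langle F\Big(\frac{z-a}{1-bz}\Big)
\prod_{l=1}^N\frac{(1-ab)^c}{(1-a/z_l)^c\,(1-bz_l)^c}\Big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $b=\bar a$. Then $g(x)=(x-a)/(1-bx)$ is a diffeomorphism of the
unit circle, on which
\[
|g'(x)|=\frac{1-ab}{(1-a/x)(1-bx)},\qquad
|g(x)-g(y)|^2=|g'(x)|\,|g'(y)|\,|x-y|^2 .
\]
Change variables $z_l\mapsto g(z_l)$ in $\langle F\rangle$. The weight acquires the
factor $\prod_l|g'(z_l)|^{\tau(N-1)}$ and the Jacobian is $\prod_l|g'(z_l)|$, which
proves \eqref{mob} in this case. The RHS of \eqref{mob} is holomorphic in $(a,b)$
for $|a|,|b|<1$, and such a function is determined by its values on $b=\bar a$.
\end{proof}

We use the two cases $a=0$ and $b=0$.

\begin{corollary}\label{C1}
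For every power series $G$,
\begin{equation}\label{subst}
\mathcal L[G]=\mathcal L\Big[G\Big(\frac z{1-z}\Big)\prod_{l=1}^N(1-z_l)^{s-c}\Big].
\end{equation}
For every polynomial $Q$ and $|a|<1$,
\begin{equation}\label{repr}
Q(a,\dots,a)=\Big\langle Q(z)\prod_{l=1}^N(1-a\bar z_l)^{-c}\Big\rangle .
\end{equation}
\end{corollary}

\begin{proof}
Both sides of \eqref{subst} depend only on the terms of $G$ of degree at most $sN$,
so we may suppose that $G$ is a polynomial. Take $a=0$ and $F=e_N^{-s}G$ in
\eqref{mob}. By \eqref{rot} with $r=1$, the result reads
\[
\mathcal L[G]=\mathcal L\Big[G\Big(\frac z{1-bz}\Big)\prod_{l=1}^N(1-bz_l)^{s-c}\Big],
\qquad |b|<1 .
\]
The RHS is a polynomial in $b$, so we may put $b=1$.

For \eqref{repr}, take $b=0$ and $F(z)=Q(z_1+a,\dots,z_N+a)$ in \eqref{mob}, and
note that $\langle F\rangle=F(0)$ by rotation invariance.
\end{proof}

The substitution $z_l\mapsto z_l/(1-z_l)$ sends $1+z_l$ to $1/(1-z_l)$, and
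$(1-z_l)/(1+z_l)$ to $1-2z_l$. Proposition \ref{P1} and \eqref{subst} therefore
combine to give, for admissible $f$,
\begin{equation}\label{key}
\big\langle|D|^{2s}f(W)\big\rangle=
\mathcal L\Big[f\Big(1-\frac2N\sum_{l=1}^N z_l\Big)\prod_{l=1}^N(1-z_l)^{-c-s}\Big].
\end{equation}

\subsection{Expansion in Jack polynomials}\label{S23}
Let $P_\lambda$ be the monic Jack polynomial in $z_1,\dots,z_N$ with parameter
$\alpha=1/\tau$. It has real coefficients, is homogeneous of degree $|\lambda|$,
and is a positive multiple of $C_\lambda^{(1/\tau)}$. The relation
$P_{\lambda+(1)^N}=e_NP_\lambda$ extends its definition to all weakly decreasing
$\lambda\in\mathbb Z^N$. We require three standard facts.

\begin{itemize}
\item[(i)] Orthogonality \cite[\S VI.10]{Ma95}:
$\langle P_\lambda\overline{P_\mu}\rangle=0$ for $\lambda\ne\mu$.
\item[(ii)] Inversion \cite[Exercises 12.1]{Fo10}:
$P_\mu(1/z_1,\dots,1/z_N)=P_{(-\mu_N,\dots,-\mu_1)}(z)$.
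\item[(iii)] The binomial theorem \cite{St89}, \cite[Eq.~(2.45)]{FW08}: for any
$\alpha>0$ and any number $n$ of variables, in the normalisation \eqref{eval}, the
Taylor expansion of $\prod_{l=1}^n(1-z_l)^{-u}$ is
\[
\sum_\lambda\frac{[u]_\lambda^{(\alpha)}}{|\lambda|!}\,C_\lambda^{(\alpha)}(z),
\]
where $\lambda$ runs over the partitions with at most $n$ parts.
\end{itemize}
Comparing the coefficients of $u^k$ in the terms of degree $k$ in (iii) shows that
\begin{equation}\label{power}
(z_1+\cdots+z_n)^k=\sum_{|\lambda|=k}C_\lambda^{(\alpha)}(z).
\end{equation}

Let $R=\{(i,j):0\le i<N,\ 0\le j<s\}$ be the rectangle with $N$ rows and $s$
columns, and put
\begin{equation}\label{M}
M_N=\prod_{(i,j)\in R}\frac{2s-j+\tau i}{s-j+\tau i}
=\prod_{m=1}^s\frac{((s+m)/\tau)_N}{(m/\tau)_N}.
\end{equation}

\begin{proposition}\label{P3}
Let $\mu$ be a partition with at most $N$ parts. If $\mu\subseteq R$, then
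\begin{equation}\label{jack}
\mathcal L\Big[P_\mu(z)\prod_{l=1}^N(1-z_l)^{-c-s}\Big]
=M_N\,P_\mu((1)^N)\prod_{(i,j)\in\mu}\frac{s-j+\tau i}{2s-j+\tau i}.
\end{equation}
Otherwise the LHS is zero.
\end{proposition}

\begin{proof}
In this proof the superscript $(1/\tau)$ is omitted. For a partition $\lambda$ with
at most $N$ parts, take $Q=P_\lambda$ and $0<a<1$ in \eqref{repr}. Expanding the
product by (iii) and using (i), we find
\begin{equation}\label{norm}
P_\lambda((1)^N)=\frac{[c]_\lambda}{|\lambda|!}\,
\langle C_\lambda\overline{P_\lambda}\rangle .
\end{equation}

Now let $\lambda=(s-\mu_N,\dots,s-\mu_1)$. By (ii),
$e_N^{-s}P_\mu=\overline{P_\lambda}$ on the torus, and in particular
$P_\mu((1)^N)=P_\lambda((1)^N)$. Expand the product on the LHS of \eqref{jack} by
(iii) and use (i) again. If $\mu\not\subseteq R$, then $\lambda$ has a negative
entry and every term vanishes. If $\mu\subseteq R$, only the term indexed by
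$\lambda$ survives. By \eqref{norm} it equals
\[
\frac{[c+s]_\lambda}{|\lambda|!}\,\langle C_\lambda\overline{P_\lambda}\rangle
=P_\mu((1)^N)\,\frac{[c+s]_\lambda}{[c]_\lambda}.
\]
The boxes of $\lambda$ are $(N-1-i,\,s-1-j)$ with $(i,j)\in R\setminus\mu$. By
\eqref{poch}, such a box contributes to $[c]_\lambda$ the factor
$c+(s-1-j)-\tau(N-1-i)=s-j+\tau i$, and to $[c+s]_\lambda$ the factor
$2s-j+\tau i$. Comparison with \eqref{M} gives \eqref{jack}.
\end{proof}

For a partition $\kappa$ with at most $s$ parts, write
\[
A_\kappa=\frac{(2/\tau)^{|\kappa|}\,C_\kappa^{(\tau)}((1)^s)}
{|\kappa|!\,[2s/\tau]_\kappa^{(\tau)}},\qquad
\rho_N(\kappa)=\prod_{(i,j)\in\kappa}\Big(1-\frac jN+\frac i{\tau N}\Big).
\]
The series in \eqref{main} is $\sum_\kappa(-2h)_{|\kappa|}A_\kappa$. If
$\kappa_1>N$, the box $(0,N)$ makes $\rho_N(\kappa)$ vanish, so the sum in the next
result is finite.

\begin{corollary}\label{C2}
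For admissible $f$,
\begin{equation}\label{finite}
\big\langle|D|^{2s}f(W)\big\rangle
=M_N\sum_\kappa(-1)^{|\kappa|}f^{(|\kappa|)}(1)\,A_\kappa\,\rho_N(\kappa).
\end{equation}
In particular $\langle|D|^{2s}\rangle=M_N$.
\end{corollary}

\begin{proof}
In \eqref{key}, expand $f$ about $1$ and apply \eqref{power} and Proposition
\ref{P3}. With $k=|\mu|$, this gives
\begin{equation}\label{musum}
\big\langle|D|^{2s}f(W)\big\rangle
=M_N\sum_{\mu\subseteq R}\frac{f^{(k)}(1)}{k!}\Big(-\frac2N\Big)^k
C_\mu^{(1/\tau)}((1)^N)\prod_{(i,j)\in\mu}\frac{s-j+\tau i}{2s-j+\tau i}.
\end{equation}
Let $\kappa$ be the transpose of $\mu$, so that $\kappa$ has at most $s$ parts and
$\kappa_1\le N$. Transposition exchanges $i$ with $j$ and $\mathsf a$ with
$\mathsf l$. With
$H=\prod_{(i,j)\in\mu}(\mathsf a+\tau\mathsf l+1)(\mathsf a+\tau\mathsf l+\tau)$,
the formulas \eqref{eval} and \eqref{poch} thus read
\begin{gather*}
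C_\mu^{(1/\tau)}((1)^N)=\frac{\tau^kk!}{H}\,N^k\rho_N(\kappa),\qquad
C_\kappa^{(\tau)}((1)^s)=\frac{\tau^kk!}{H}\prod_{(i,j)\in\mu}(s-j+\tau i),\\
\tau^k[2s/\tau]_\kappa^{(\tau)}=\prod_{(i,j)\in\mu}(2s-j+\tau i).
\end{gather*}
Substituting these in \eqref{musum} gives \eqref{finite}.
\end{proof}

\begin{remark}\label{credit}
1.~For $s=0$, Proposition \ref{P1} states that $\langle f(W)\rangle=f(1)$, that is,
$W/\ii$ has the standard Cauchy law. This is a known consequence of rotation
invariance; see \cite{PW67,AW15} and \cite[\S2]{NN26}. A contour integral over a
rotation is also used in \cite[\S8.5]{VV22}, for ratios of characteristic
polynomials.\\
2.~The case $b=\bar a$ of \eqref{mob} is the familiar passage from a circular
ensemble to the Poisson kernel \cite{Hu63,Br95}. Formula \eqref{norm} is the known
norm evaluation \cite[VI, (10.37)]{Ma95}, and its derivation from a reproducing
kernel follows the method of Faraut and Kor\'anyi \cite{FK90} for symmetric
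domains.\\
3.~Proposition \ref{P3} is a relative of Kadell's integral, for which see
\cite{FW08}, and \eqref{subst} takes the place of the Cauchy--Jacobi relation of
\cite{FR21}. Orthogonality was applied to moments of characteristic polynomials by
Dehaye \cite{De08} for $\beta=2$, and by Matsumoto \cite{Ma07} for general $\beta$.
\end{remark}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{A uniform bound}
For fixed $\kappa$ we have $\rho_N(\kappa)\to1$ as $N\to\infty$. To take this limit
inside the sums, we show that for some $B=B(s,\beta)$,
\begin{equation}\label{bound}
\sum_{|\kappa|=k}A_\kappa\,\sup_N\rho_N(\kappa)\le\frac{B^k}{(k!)^2},\qquad k\ge0,
\end{equation}
all terms being non-negative. This is trivial for $s=0$. For $s\ge1$ put
$\delta=\min(1,1/\tau)$. The box $(i,j)$ contributes at least $\delta(j+1)$ to
$[2s/\tau]_\kappa^{(\tau)}$, since $i<s$. By the multinomial theorem,
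\[
[2s/\tau]_\kappa^{(\tau)}\ge\delta^k\,\kappa_1!\cdots\kappa_s!\ge(\delta/s)^k\,k! .
\]
Also $0\le\rho_N(\kappa)\le(1+s/\tau)^k$, while the positive numbers
$C_\kappa^{(\tau)}((1)^s)$ with $|\kappa|=k$ sum to $s^k$ by \eqref{power}.
Together these give \eqref{bound}.

\subsection{Proof of Theorem \ref{T1}}
Suppose first that $h$ is purely imaginary. Then $f(w)=w^{2h}$ is admissible, and
$(-1)^kf^{(k)}(1)=(-2h)_k$. On the torus $W=\pm\ii|W|$, so
$W^{2h}=e^{\pm\ii\pi h}|W|^{2h}$. The map $z\mapsto\bar z$ reverses the sign of $W$
and preserves both $|D|$ and the weight. Hence
\[
\big\langle|D|^{2s}W^{2h}\big\rangle=\cos(\pi h)\,\big\langle|D|^{2s}|W|^{2h}\big\rangle ,
\]
and \eqref{FW} and \eqref{finite} give
\begin{equation}\label{exact}
\cos(\pi h)\,\mathcal F_{N,\beta}(s,h)=(N/2)^{2h}M_N\,S_N(h),\qquad
S_N(h):=\sum_\kappa(-2h)_{|\kappa|}A_\kappa\,\rho_N(\kappa).
\end{equation}

Since $S_N$ is a polynomial, \eqref{exact} extends to the whole strip \eqref{strip}
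once $\mathcal F_{N,\beta}(s,h)$ is known to be holomorphic there. By \eqref{FW}, it
suffices that $|D|^{2s}|W|^q$ be integrable for each real $q\in(-1,2s+1)$. The
weight is bounded, so this may be checked for independent uniform angles. For
$-1<q\le0$ it holds because $D$ is bounded and $W/\ii$, being then a mean of
independent standard Cauchy variables, is standard Cauchy. For $0<q<2s+1$ we have
$|W|\le2\max_l|1+z_l|^{-1}$, so $|D|^{2s}|W|^q$ is at most a constant times the
integrable function $\sum_l|1+z_l|^{2s-q}$.

Now let $N\to\infty$. From \eqref{M} and $\Gamma(N+u)/\Gamma(N)\sim N^u$,
\[
M_N\sim N^{2s^2/\beta}\prod_{j=1}^s\frac{\Gamma(2j/\beta)}{\Gamma(2(s+j)/\beta)} .
\]
As $|(-2h)_k|\le(1+2|h|)^k\,k!$, the bound \eqref{bound} and dominated convergence
show that $S_N(h)\to\sum_\kappa(-2h)_{|\kappa|}A_\kappa$ locally uniformly in
$\mathbb C$. Thus \eqref{exact} gives \eqref{main}, locally uniformly away from the
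zeros of $\cos\pi h$. In particular the convergence is uniform on a small circle
about any such zero in the strip. The functions
$N^{-2s^2/\beta-2h}\mathcal F_{N,\beta}(s,h)$ are holomorphic inside that circle,
so by the maximum principle they converge uniformly there too, to a holomorphic
function. The singularity on the RHS of \eqref{main} is therefore removable, and
\eqref{main} holds throughout the strip. \qed

\subsection{Proof of Theorem \ref{T2}}
The average in the ensemble \eqref{Cy} is $M_N^{-1}\langle|D|^{2s}\,\cdot\,\rangle$,
and the variable $N^{-1}\sum_lx_l=W/\ii$ has a symmetric distribution. For $t\ge0$
the function $f(w)=e^{-tw}$ is admissible, so by \eqref{finite} the characteristic
function of this variable is
\[
\phi_N(t)=e^{-|t|}\sum_\kappa|t|^{|\kappa|}A_\kappa\,\rho_N(\kappa).
\]
By \eqref{bound}, $\phi_N(t)$ converges to
$e^{-|t|}\sum_\kappa|t|^{|\kappa|}A_\kappa$ and is dominated by the integrable
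function $e^{-|t|+2\sqrt{B|t|}}$. The PDF is
$\pi^{-1}\RE\int_0^\infty e^{-\ii tT}\phi_N(t)\,dt$, and it therefore converges
uniformly in $T$ to the stated limit. \qed

\end{document}
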